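# Correcting for a mismeasured exposure without validation data in Cox regression and survival mediation analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cox regression and mediation analysis when the exposure carries additive error of unknown distribution and there is no validation study, replicate or instrument. We first show that, when censoring depends only on the error-free covariates, the main study alone identifies the hazard ratio, the baseline hazard and the distributions of the exposure and its error. There is exactly one exception: given these covariates, the relative risk is gamma distributed with a fixed rate. This is the counterpart for the Cox model of Reiersøl's theorem for linear regression. We then show that, with a normal mediator affected by the exposure, there is no such exception. Natural direct and indirect effects are identified at any event rate, even with an exposure-mediator interaction and exposure-dependent censoring. Finally, for the model without interaction, we construct root-$n$ consistent and asymptotically normal estimators of the regression coefficients and the mediation effects.

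**Key words:** Errors in variables; gamma frailty; identifiability; natural indirect effect; proportional hazards; Reiersøl's theorem

## 1 Introduction

Mediation analysis of a survival outcome commonly pairs a regression for the mediator with a Cox model for the outcome (VanderWeele, 2011). Exposures such as diet and physical activity are recorded with substantial error, which biases both regressions. Cheng, Spiegelman and Li (2023) quantified this bias for a rare outcome and proposed regression calibration estimators. Their estimators are approximately consistent and require a validation study in which the true exposure is measured.

Dependence on side information runs through the literature on the Cox model. Regression calibration (Prentice, 1982; Xie et al., 2001; Zhao and Prentice, 2014) needs outside knowledge of the error. Corrected scores use a known error distribution (Nakamura, 1992; Kong and Gu, 1999; Augustin, 2004), replicates (Huang and Wang, 2000), validation data (Hu and Lin, 2002; Zucker et al., 2019) or an instrument (Song and Wang, 2014). Sondhi (2026) reduces the requirement to summaries of a validation sample. Bertrand et al. (2019) avoid auxiliary data by assuming a normal error and a compactly supported exposure. Since the true exposure is expensive to measure, and often cannot be measured at all, it is natural to ask whether side information is logically necessary.

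For other outcome models the answer is known. Reiersøl (1950) showed that a linear slope is identified unless the true regressor is normal. Küchenhoff (1995) treated logistic regression with a normal regressor and normal error. Schennach and Hu (2013) treated nonparametric regression with an additive outcome error. These results do not cover the Cox model, whose outcome is censored and has an additive error only after an unknown transformation. To our knowledge, the question has remained open for this model.

Our contributions are threefold.

1. We give a necessary and sufficient condition for identification of the Cox model from the main study alone (Theorem 1). The distributions of the exposure and of the error are unrestricted.
2. We show that the mediator and outcome models of VanderWeele (2011) are identified whenever the exposure affects the mediator and enters the outcome model (Theorem 2).
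3. We give estimators that need no smoothing, and establish a dichotomy for the standard Cox model (Theorem 3). Under exponential moment conditions and censoring that depends only on the error-free covariates, either the relative risk is gamma distributed and independent of those covariates, and no estimator is consistent, or the coefficients are estimable at the root-$n$ rate. Theorem 4 carries this rate over to the mediation effects.

Section 2 states the models and Section 3 treats identification. Sections 4 and 5 treat estimation, and Section 6 discusses limitations. Proofs are in the Supplementary Material.

## 2 Preliminaries on the outcome, mediator and error models

Let $A$ be the true exposure and $X$ a vector of error-free variables, possibly empty. In mediation analysis $X=(M,W)$, where $M$ is the mediator and $W$ contains the confounders. Let $\widetilde T$ be the failure time, $C$ the censoring time and $t^*$ the end of follow-up. We observe independent copies of $O=(T,\delta,A^*,X)$, where
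$$T=\widetilde T\wedge C\wedge t^*,\qquad \delta=\mathbb I(\widetilde T\le C\wedge t^*),\qquad A^*=A+U.$$
Write $Y(t)=\mathbb I(T\ge t)$ and $N(t)=\mathbb I(T\le t,\delta=1)$.

The cumulative hazard of $\widetilde T$ on $[0,t^*]$ is
$$\Lambda(t\mid A,X)=\Lambda_0(t)H,\qquad H=\exp\{b(X)A+g(X)\}. \tag{1}$$
Here $b$ and $g$ are arbitrary measurable functions, and $\Lambda_0$ is continuous and strictly increasing with $\Lambda_0(0)=0$. We call $H$ the relative risk. The usual mediation model is the special case
$$b(X)=\beta_1+\beta_3M,\qquad g(X)=\beta_2M+\beta_4^TW, \tag{2}$$
$$M=\alpha_0+\alpha_1A+\alpha_2^TW+\epsilon_M, \tag{3}$$
where $\epsilon_M\sim N(0,\sigma^2)$ is independent of $(A,W)$, $\sigma>0$, and no nontrivial linear combination of $W$ is constant.

We assume the following throughout.

- **A1.** $U\perp(A,\widetilde T,C)\mid X$ and $E(U\mid X)=0$.
- **A2.** Almost surely, the law of $A$ given $X$ is not a point mass.
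- **A3.** $C\perp\widetilde T\mid(A,X)$, $C>0$, and $P(C\ge t^*\mid A,X)>0$ almost surely.

Assumption A3 allows censoring to depend on the unobserved exposure. Some results use the stronger condition

- **A4.** $C\perp(A,\widetilde T)\mid X$.

A *specification* is a joint law of $(A,U,X,\widetilde T,C)$ satisfying (1) and A1–A3. Two specifications are *equivalent* if they give the same law of $O$.

We adopt the standard causal assumptions for natural effects (VanderWeele, 2011). Set the exposure to $a$, and the mediator to the value it would take under $a'$. The log-hazard given $W=w$ is then, up to a term depending only on $t$,
$$\eta_{a,a'}(t\mid w)=\log\frac{\int He^{-\Lambda_0(t)H}\,dF_M(m\mid a',w)}{\int e^{-\Lambda_0(t)H}\,dF_M(m\mid a',w)}. \tag{4}$$
Here $H$ is evaluated at $(a,m,w)$, and $F_M$ is the law of $M$ given $(A,W)$. The natural indirect effect, natural direct effect, total effect and mediation proportion are
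$$\mathrm{NIE}=\eta_{a,a}-\eta_{a,a'},\quad \mathrm{NDE}=\eta_{a,a'}-\eta_{a',a'},\quad \mathrm{TE}=\mathrm{NIE}+\mathrm{NDE},\quad \mathrm{MP}=\mathrm{NIE}/\mathrm{TE}.$$
The denominator in (4) is the counterfactual survival probability, so the same ingredients determine effects on survival probabilities and restricted mean survival times.

## 3 Identification from the main study alone

### 3.1 The Cox outcome model

Call a specification *exceptional* if, given $X$, the relative risk $H$ has a gamma distribution whose rate does not depend on $X$. The shape may depend on $X$.

**Theorem 1.** *Suppose that A4 holds and $b(X)\ne0$ almost surely.*

*(i) If the specification is not exceptional, every equivalent specification has the same $b$, the same $\Lambda_0e^{g}$ and the same joint law of $(A,U,X)$.*

*(ii) If it is exceptional, then for every $k>1$ there is an equivalent specification, also satisfying A4, in which $b$ is replaced by $kb$.*

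The proof is in Appendix B. The theorem needs no densities and no moments beyond the centering of $U$, and the follow-up may be arbitrarily short. The sign of $b(X)$, including whether it is zero, is identified in all cases (Lemma 2). In case (i), $F_M$ is identified along with the outcome model, so the mediation effects are identified without any model for the mediator.

Without covariates, Theorem 1 says that the log-hazard ratio $\beta\neq0$ is identified if and only if $e^{\beta A}$ is not gamma distributed. The reason is as follows. Among those at risk at time $t$, the law of $A$ changes with $t$ while the law of $U$ does not. Among those who fail at $t$, the law of $A$ is the at-risk law tilted by $e^{\beta a}$. We show that two values of $\beta$ can both fit these facts only if all the at-risk laws are translates of one another. That forces the gamma distribution, whose stability under selective survival is familiar from frailty models (Hougaard, 1984).

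Normality, the obstruction in linear regression, is harmless here. If $A$ and $U$ are both normal, the law of $\widetilde T$ given $A^*$ is a lognormal frailty model, and this special case can be deduced from Elbers and Ridder (1982). In general the induced frailty is not independent of $A^*$, and their theorem does not apply.

### 3.2 The mediation model

With a normal mediator there is no exceptional case, and A4 is not needed.

**Theorem 2.** *Consider specifications that satisfy (2) and (3), with $U\perp(A,M,\widetilde T,C)\mid W$. Suppose that $\alpha_1\neq0$ and $(\beta_1,\beta_3)\ne(0,0)$. Then, within this class, the law of $O$ determines $\alpha$, $\sigma^2$, $\beta$, $\Lambda_0$ and the law of $(A,U,W)$. In particular, it determines NIE, NDE, TE and MP at every $t\le t^*$.*

The proof is in Appendix C. The two excluded cases can be recognized from the data. If $\alpha_1=0$, then $A^*\perp M\mid W$ and $\mathrm{NIE}=0$. If $\beta_1=\beta_3=0$, then Lemma 2 detects $b=0$ and $\mathrm{NDE}=0$. Hence MP is identified whenever it is defined.

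**Remark 1.** Suppose instead that $A^*=c_0+c_1A+U$ with unknown $c_0$ and $c_1>0$, as for a systematically miscalibrated questionnaire. Theorems 1 and 2 then apply to $c_0+c_1A$. Effects that contrast two quantiles of the true exposure do not depend on $(c_0,c_1)$, so they remain identified. The interquartile contrasts reported by Cheng et al. (2023) are of this kind.

**Remark 2.** Theorem 1 also covers a mismeasured mediator with an error-free exposure, the setting of Zhao and Prentice (2014). It suffices to exchange the roles of $A$ and $M$.

## 4 Estimation of the outcome and mediator model parameters

We now consider the Cox model without interaction. Write
$$H=\exp(\beta^TZ),\qquad Z=(A,X^T)^T,\qquad Z^*=(A^*,X^T)^T,\qquad \beta=(\beta_1,\theta^T)^T.$$
For a fixed $z_0>0$, we assume:

- **B1.** $U\perp(A,X,\widetilde T,C)$, $\beta_1\ne0$, and $\mathrm{Var}(X)$ is nonsingular.
- **B2.** $\beta$ is interior to a compact convex set $\mathcal B$, and $E\exp(2v^TZ^*)<\infty$ for all $v$ within distance $2z_0$ of the convex hull of $\mathcal B\cup\{0\}$.

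Let $\chi(z)=Ee^{zU}$, which is unknown.

### 4.1 Estimation of the outcome model parameters

Let $u=(z,\tau,x)$ range over $[-z_0,z_0]\times[0,t^*]\times\mathbb R^{\dim X}$. For $v\in\mathcal B$, define
$$P_n(u;v)=\frac1{n(n-1)}\sum_{i\ne j}\delta_i\,\mathbb I(T_i\le T_j\wedge\tau)\,\mathbb I(X_i\le x)\,e^{zA_i^*+v^TZ_j^*},$$
$$Q_n(u;v)=\frac1{n(n-1)}\sum_{i\ne j}\delta_i\,\mathbb I(T_i\le T_j\wedge\tau)\,\mathbb I(X_j\le x)\,e^{zA_j^*+v^TZ_j^*}.$$
Both sums pair a failure $i$ with a subject $j$ still at risk. The first evaluates a test function on $i$ and the second evaluates it on $j$. Let $P$ and $Q$ be their expectations. Appendix D shows that
$$Q(u;\beta)=\frac{\chi(z+\beta_1)}{\chi(z)\chi(\beta_1)}\,P(u;\beta). \tag{5}$$

Corrected-score methods obtain factors of this type from side information. We use only the fact that the factor does not depend on $(\tau,x)$. Let $P_n^\circ$ and $Q_n^\circ$ denote the two sums at $\tau=t^*$ and $x=\infty$, and put
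$$\Psi_n(u;v)=P_n(u;v)Q_n^\circ(z;v)-Q_n(u;v)P_n^\circ(z;v).$$
For a fixed probability measure $\nu$ with a positive density on the range of $u$, the estimator is
$$\widehat\beta=\arg\min_{v\in\mathcal B}\int\Psi_n(u;v)^2\,d\nu(u).$$
Using a continuum of moment conditions to secure global identification follows Domínguez and Lobato (2004). Ben-Moshe (2021) uses a continuum of moments for linear errors-in-variables models.

### 4.2 Asymptotic properties and variance estimation

For each of the four U-statistics $S_n$ above, with kernel $h$, set
$$\widehat S_i=\frac1{n-1}\sum_{j\ne i}\{h(O_i,O_j)+h(O_j,O_i)\}-2S_n.$$
With everything evaluated at $v=\widehat\beta$ and $\dot\Psi_n=\partial\Psi_n/\partial v$, define
$$\widehat\xi_i=\widehat P_iQ_n^\circ+P_n\widehat Q_i^\circ-\widehat Q_iP_n^\circ-Q_n\widehat P_i^\circ,\qquad \widehat J=\int\dot\Psi_n^{\otimes2}d\nu,$$
$$\widehat V=\widehat J^{-1}\Big\{\frac1n\sum_i\Big(\int\dot\Psi_n\widehat\xi_i\,d\nu\Big)^{\otimes2}\Big\}\widehat J^{-1}.$$

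The condition that governs estimation is:

- **R.** There are no vector $\gamma$ and function $d$ such that the law of $A-\gamma^Tx-d(t)$, given $T\ge t$ and $X=x$, is the same for almost every $(t,x)$.

Here "almost every" refers to the measure $d\Lambda_0(t)\,dF_X(x)$.

**Theorem 3.** *Suppose that B1 and B2 hold.*

*(i) Under R, $\widehat\beta$ is asymptotically linear, $\sqrt n(\widehat\beta-\beta)\overset{D}\to N(0,V)$ for a finite matrix $V$, and $\widehat V\overset p\to V$.*

*(ii) Under A4, R fails if and only if $H$ is gamma distributed and independent of $X$. In that case $\beta$ is not identified, even among specifications satisfying B1, B2 and A4.*

*(iii) Under the mediator model (3) with $\alpha_1\ne0$, R always holds.*

The proof is in Appendix D. The limit in (i) is the true coefficient, so no rare-outcome or small-error approximation is involved. By (ii), under A4 it is enough that one error-free covariate be marginally associated with survival.

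### 4.3 Estimation of the mediator model parameters

Let $X=(M,W)$ and $D=\chi'(\beta_1)/\chi(\beta_1)$. Since $EU=0$, equation (5) suggests the estimator
$$\widehat D=\frac{\partial}{\partial z}\log\frac{Q_n^\circ(z;\widehat\beta)}{P_n^\circ(z;\widehat\beta)}\bigg|_{z=0}.$$
Knowing $D$ allows $e^{\beta_1A^*}$ to serve as an instrument in (3). Put $e_i(\alpha)=M_i-\alpha_0-\alpha_1A_i^*-\alpha_2^TW_i$ and
$$\Phi_n(w;\alpha)=\frac1n\sum_i\mathbb I(W_i\le w)\begin{pmatrix}e_i(\alpha)\\ e^{\widehat\beta_1A_i^*}\{e_i(\alpha)+\alpha_1\widehat D\}\end{pmatrix}.$$
Let $\widehat\alpha$ minimize $\int|\Phi_n|^2d\nu_W$, where $\nu_W$ is a probability measure with a positive density. This is a linear least squares problem. Finally, set $\widehat\sigma^2=n^{-1}\sum_iM_ie_i(\widehat\alpha)$.

## 5 Estimation of the mediation effect measures

For a rare outcome, the usual approximations $\mathrm{NIE}\approx\alpha_1\beta_2(a-a')$ and $\mathrm{NDE}\approx\beta_1(a-a')$ need only $\widehat\alpha$ and $\widehat\beta$. For a common outcome, (4) also needs $\Lambda_0$. When $\alpha_1\ne0$, we estimate it by the corrected Breslow estimator
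$$\widehat\Lambda_0(t)=\widehat\chi\int_0^t\frac{\sum_idN_i(s)}{\sum_jY_j(s)e^{\widehat\beta^TZ_j^*}},\qquad \log\widehat\chi=-\int_0^{\widehat\beta_1}\frac{\sum_ie^{zA_i^*}e_i(\widehat\alpha)}{\widehat\alpha_1\sum_ie^{zA_i^*}}\,dz.$$

**Theorem 4.** *Suppose that (3), B1 and R hold, and that B2 holds with the point $(\beta_1,0^T)^T$ added to the convex hull.*

*(i) The estimator $(\widehat\alpha,\widehat\sigma^2,\widehat\beta)$ is asymptotically linear, and hence root-$n$ consistent and asymptotically normal.*

*(ii) If $\alpha_1\ne0$, the same holds jointly with $\widehat\Lambda_0(t)$ for each $t\in(0,t^*]$. It also holds for the plug-in estimators of the exact NIE, NDE and TE from (4), and of MP when $\mathrm{TE}\ne0$.*

The proof is in Appendix E. By Theorem 3(iii), R is automatic in part (ii).

## 6 Discussion

Side information is not logically necessary for correcting classical exposure error in the Cox model. The information comes from the way the exposure distribution changes shape across risk sets. A rare-outcome approximation treats that distribution as constant in time, and so discards this information.

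Our results have four limitations.

First, model (1) must hold given the true exposure, with no omitted risk factor. For example, let $A$ and $U$ be normal with no covariates, and let an independent $N(0,\omega)$ term be omitted from the log-hazard. A covariance calculation shows that the data are then indistinguishable from model (1) with coefficient $\beta+\omega/\{\beta\,\mathrm{Var}(A)\}$, so our method overcorrects. A validation study protects against this, and against errors that are not additive.

Second, only one variable may be mismeasured. Take two jointly normal covariates with covariance $\Sigma$, and independent normal errors with diagonal covariance $\Sigma_U$. The law of the data depends on the seven parameters $(\Sigma,\Sigma_U,\beta)$ only through the six quantities $\Sigma+\Sigma_U$, $\Sigma\beta$ and $\beta^T\Sigma\beta$. Identification therefore fails.

Third, with an exposure-mediator interaction we have proved identification, but not a rate of estimation.

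Fourth, the limit theorems are pointwise, and we report no efficiency bound or numerical study. We expect the variance to be large when events are rare and the exposure effect is weak. A validation study will remain valuable for precision in such cohorts.

# Supplementary Material

## Appendix A: Three lemmas on risk sets

The first lemma adapts the convexity argument of the Bohr–Mollerup theorem (Artin, 1964).

**Lemma 1.** *Let $\mu_1,\mu_2$ be finite nonzero measures on $\mathbb R$ with $\int\exp(ce^{\beta a})\mu_j(da)<\infty$ for some $c,\beta>0$. Put $K_j(z)=\log\int e^{za}\mu_j(da)$ and $f=K_1-K_2$. Suppose that, for some $d>0$, $f(z+d)-f(z)$ is constant for all large real $z$. Then $\mu_1$ and $\mu_2$, once normalized, are translates of each other.*

**Proof.** As $z\to\infty$,
$$K_j(z)\le O(1)+\sup_a(za-ce^{\beta a})=O(z\log z).$$
Being convex, $K_j$ is also bounded below by a linear function. Hence $K_j'(z)\le\{K_j(2z)-K_j(z)\}/z=O(\log z)$.

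On some half-line $[z_1,\infty)$, the function $f''$ has period $d$, and $|f''|\le K_1''+K_2''$. Therefore
$$n\int_{z_1}^{z_1+d}|f''|\le\sum_{j=1}^2\{K_j'(z_1+nd)-K_j'(z_1)\}=O(\log n).$$
Letting $n\to\infty$ shows that $f$ is affine on the half-line. Uniqueness of Laplace transforms completes the proof. $\square$

In the next two lemmas there are no covariates, and the cumulative hazard is $\Lambda(t)e^{\beta A}$. Let $F_t$ be the law of $A$ given $T\ge t$. A bar marks the quantities of a second specification.

**Lemma 2.** *Suppose that two specifications are equivalent.*

*(a) The coefficients $\beta$ and $\bar\beta$ have the same sign, and one is zero only if the other is.*

*(b) If $\beta=\bar\beta\ne0$, then $\Lambda=\bar\Lambda$ and the laws of $(A,U)$ agree.*

*(c) If $\beta\ne\bar\beta$, there is a set $\mathcal T\subset(0,t^*]$ of full $d\Lambda$-measure on which $F_t$ is a fixed law shifted by some $d_t$, and $d\bar\Lambda/d\Lambda(t)\propto\exp\{(\beta-\bar\beta)d_t\}$.*

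**Proof.** Define
$$\mu_t(da)=P(A\in da,T\ge t)=\exp\{-\Lambda(t)e^{\beta a}\}\,P(C\ge t\mid A=a)\,F_0(da),$$
and $\psi_t(z)=\int e^{za}\mu_t(da)$. By A2 and A3, $\mu_t$ is nonzero and is not a point mass. It increases to $F_0$ as $t\downarrow0$. Moreover,
$$\int\exp\{\Lambda(t)e^{\beta a}\}\,\mu_t(da)\le1. \tag{s1}$$

Let $\varphi$ be the characteristic function of $U$. By A1 and A3,
$$E\{e^{i\omega A^*}Y(t)\}=\varphi(\omega)\psi_t(i\omega),\qquad E\{e^{i\omega A^*}dN(t)\}=\varphi(\omega)\psi_t(\beta+i\omega)\,d\Lambda(t).$$
The left sides are determined by the law of $O$. Taking $\omega=0$ shows that $d\Lambda$ and $d\bar\Lambda$ are mutually absolutely continuous. Put $\ell=d\bar\Lambda/d\Lambda$. Using rational $\omega$ and then continuity, we obtain a set $\mathcal T\subset(0,t^*]$ of full measure such that, for all $t\in\mathcal T$ and all $\omega$,
$$\varphi(\omega)\psi_t(i\omega)=\bar\varphi(\omega)\bar\psi_t(i\omega),\qquad \varphi(\omega)\psi_t(\beta+i\omega)=\ell(t)\,\bar\varphi(\omega)\bar\psi_t(\bar\beta+i\omega). \tag{s2}$$
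The set $\mathcal T$ is dense, because $\Lambda$ is strictly increasing.

*(a)* The tilt of $F_t$ by $e^{\beta a}$ is strictly stochastically larger than $F_t$ if $\beta>0$, equal to it if $\beta=0$, and strictly smaller if $\beta<0$. Convolution with the law of $U$ preserves each relation, since it preserves both the sign and the integral of the difference of the distribution functions. By (s2), the two convolutions are the same under both specifications. This proves (a).

Replacing $(A,U)$ by $(-A,-U)$ if necessary, we now assume $\beta,\bar\beta>0$. By (s1), $\psi_t$ and $\bar\psi_t$ are continuous on $\mathrm{Re}\,z\ge0$ and analytic in its interior. By Schwarz reflection, such a function vanishes identically if it vanishes on an interval of the imaginary axis. Since $\varphi$ and $\bar\varphi$ are nonzero near $0$, any polynomial identity obtained by eliminating them from (s2) extends to the whole half-plane.

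*(c)* For $t,t'\in\mathcal T$, elimination gives
$$\psi_t\bar\psi_{t'}=\psi_{t'}\bar\psi_t,\qquad \ell(t')\psi_t(z+\beta)\bar\psi_{t'}(z+\bar\beta)=\ell(t)\psi_{t'}(z+\beta)\bar\psi_t(z+\bar\beta).$$
So the ratio $R=\psi_t/\psi_{t'}=\bar\psi_t/\bar\psi_{t'}$ satisfies
$$R(z+\beta)=\frac{\ell(t)}{\ell(t')}\,R(z+\bar\beta),\qquad z\ge0.$$
Lemma 1 shows that $F_t$ and $F_{t'}$ are translates. Then $R(z)\propto e^{z(d_t-d_{t'})}$, and substitution gives the formula for $\ell$.

*(b)* Eliminating the characteristic functions at a single $t$ gives
$$\psi_t(z+\beta)\bar\psi_t(z)=\ell(t)\bar\psi_t(z+\beta)\psi_t(z).$$
Apply Lemma 1 to $\mu_t$ and $\bar\mu_t$, which have equal mass. This gives $\bar\psi_t(z)=e^{c_tz}\psi_t(z)$ for some $c_t$.

Since $\psi_t(i\omega)$ vanishes on no interval, (s2) yields $\varphi(\omega)=e^{ic_t\omega}\bar\varphi(\omega)$ for all $\omega$. Both errors have mean zero, so $c_t=0$. Thus $\varphi=\bar\varphi$, $\mu_t=\bar\mu_t$ and $\ell=1$. Letting $t\downarrow0$ in $\mathcal T$ gives $F_0=\bar F_0$. $\square$

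**Lemma 3.** *Suppose that A4 holds, $\beta\ne0$, and $F_t$ is a fixed law shifted by $d_t$ for $t$ in a dense subset of $(0,t^*]$. Then $e^{\beta A}$ is gamma distributed. If its rate is $r$, then $\beta d_t=\mathrm{const}-\log\{r+\Lambda(t)\}$.*

**Proof.** Let $L$ be the Laplace transform of $G=e^{\beta A}$. Under $F_t$, the law of $G$ is its original law tilted by $e^{-yG}$, where $y=\Lambda(t)$. This law has mean $h(y)=-L'(y)/L(y)$ and variance $-h'(y)$.

A shift of $A$ rescales $G$, so the squared coefficient of variation $-h'/h^2$ equals a constant $1/s>0$. This holds on a dense subset of $(0,\Lambda(t^*))$, and by continuity on the whole interval. Solving gives $h(y)=s/(r+y)$ and $L(y)\propto(r+y)^{-s}$ there. Since $L(0+)=1$, we have $r>0$.

Hence $G$ is gamma with shape $s$ and rate $r$. Its tilted law is gamma with rate $r+y$, which gives $d_t$. $\square$

## Appendix B: Proof of Theorem 1

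For almost every $x$, two equivalent specifications remain equivalent after conditioning on $X=x$. The lemmas then apply with $\beta=b(x)$ and $\Lambda=\Lambda_0e^{g(x)}$.

**Part (i).** Let $B=\{x:\bar b(x)\ne b(x)\}$ and suppose that $P(X\in B)>0$. By Lemmas 2(c) and 3, for almost every $x\in B$ the law of $H$ given $X=x$ is gamma, with some rate $r(x)$. Moreover,
$$\frac{d\bar\Lambda_0}{d\Lambda_0}(t)\propto\{r(x)+\Lambda_0(t)\}^{k(x)-1},\qquad k(x)=\bar b(x)/b(x)\neq1.$$
The left side does not involve $x$. The logarithmic derivative of $(r+y)^{k-1}$ is $(k-1)/(r+y)$, which determines $r$ when $k\ne1$. So $r(x)$ is almost surely constant on $B$.

At almost every $x\notin B$, Lemma 2(b) would make $d\bar\Lambda_0/d\Lambda_0$ constant, contradicting the display. Hence $P(X\in B)=1$, and the specification is exceptional.

For a specification that is not exceptional, we therefore have $\bar b=b$ almost surely. Lemma 2(b) gives the remaining assertions.

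**Part (ii).** Let $G_s$ be gamma with shape $s$ and rate $1$, and fix $k>1$. The cumulant generating functions of $\log G_s$ and $k^{-1}\log G_{s/k}$ have second derivatives
$$\sum_{j\ge0}(s+z+j)^{-2}\qquad\text{and}\qquad\sum_{j\ge0}(s+z+jk)^{-2}.$$
Their difference is $\int_0^\infty y^2e^{-zy}\pi(y)\,dy$, where
$$\pi(y)=\frac{e^{-sy}}{y}\left\{\frac1{1-e^{-y}}-\frac1{1-e^{-ky}}\right\}\ge0.$$
Let $\zeta_s$ be the mean-zero infinitely divisible variable with no Gaussian part and Lévy density $\pi(y)$ at $-y$. Taking it independent of $G_{s/k}$, we have, for a constant $c(s)$,
$$\log G_s\overset{D}=k^{-1}\log G_{s/k}+\zeta_s+c(s). \tag{s3}$$

Now suppose that $H$ given $X=x$ is gamma with shape $s=s(x)$ and rate $r$. Given $X=x$, draw $\bar H\sim G_{s/k}$, $\zeta_s$, $U$ and $C$ independently, with $U$ and $C$ having their original conditional laws. Define
$$\bar A=\frac{k^{-1}\log\bar H+c(s)-\log r-g(x)}{b(x)},\qquad \bar U=U+\frac{\zeta_s}{b(x)},$$
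$$\bar b=kb,\qquad \bar g=k\{g+\log r-c(s)\},\qquad \bar\Lambda_0=(1+\Lambda_0/r)^k-1.$$
Then $\bar H=\exp(\bar b\bar A+\bar g)$. Generate the failure time from the cumulative hazard $\bar\Lambda_0\bar H$. Conditions A1–A4 hold, and given $X=x$ the two specifications agree in three respects:

- By (s3), $\bar A+\bar U$ has the same law as $A+U$.
- The survival functions agree, since $(1+\bar\Lambda_0)^{-s/k}=(1+\Lambda_0/r)^{-s}$.
- Conditioning on survival to $t$ shifts the law of the true exposure by the same amount, since $-(kb)^{-1}\log(1+\bar\Lambda_0)=-b^{-1}\log(1+\Lambda_0/r)$.

These facts determine $P(A^*\in\cdot\,,\widetilde T>t\mid X)$ for $t\le t^*$. The censoring laws also agree, so the specifications are equivalent. $\square$

## Appendix C: Proof of Theorem 2

Fix $w$ and put $\kappa=\alpha_1/\sigma^2$. By Bayes' rule, $A$ given $(M,W)=(m,w)$ has moment generating function $L(z+\kappa m)/L(\kappa m)$, where
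$$L(z)=\int\exp\Big\{za-\frac{(\alpha_0+\alpha_1a+\alpha_2^Tw)^2}{2\sigma^2}\Big\}\,dF_A(a\mid w).$$
The function $L$ is entire because $\alpha_1\ne0$. Let $K=\log L$ on the real line.

The mean $E(A^*\mid m,w)=K'(\kappa m)$ is strictly monotone in $m$. An equivalent specification therefore has $\bar\alpha_1\ne0$, since otherwise $A^*\perp M\mid W$.

Equate the characteristic functions of $A^*$ given $(m,w)$ under the two specifications. The equality holds for almost every $m$, and by continuity for all $m$. The error laws do not depend on $m$. We may therefore eliminate them near the origin, using the identities at $m$ and at $0$, and continue analytically. It follows that
$$K(z+\kappa m)-K(z)-\bar K(z+\bar\kappa m)+\bar K(z)$$
does not depend on $z$. Differentiating in $z$ and $m$ gives
$$\kappa K''(z+\kappa m)=\bar\kappa\bar K''(z+\bar\kappa m)\qquad\text{for all real }z,m. \tag{s4}$$

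**Case 1: $\kappa=\bar\kappa$.** Then $K''=\bar K''$, so the two laws of $A$ given $X=x$ are translates. Both have mean $E(A^*\mid X=x)$, so they are equal. Their characteristic function is entire and has only isolated zeros, so the error laws agree too.

In (s2), applied given $X=x$, all the transforms are entire. We obtain $\psi_t=\bar\psi_t$ and $\psi_t(z+b(x))=\ell(t)\psi_t(z+\bar b(x))$. Since $\mu_t$ is not a point mass, $b(x)=\bar b(x)$.

**Case 2: $\kappa\ne\bar\kappa$.** The two arguments in (s4) vary independently, so $K''$ is constant. Hence $A$ given $X=x$ is normal.

Suppose that $b(x)\ne\bar b(x)$. Both are then nonzero by Lemma 2(a), and by Lemma 2(c) the laws $F_t$, $t\in\mathcal T$, are translates. They converge to $F_0$ as $t\downarrow0$. Tightness keeps the shifts bounded along this limit, so $F_0$ is a translate of them too. Thus $F_t$ is normal for $t\in\mathcal T$. This contradicts (s1), whose integral is infinite for every nondegenerate normal law.

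In both cases $\bar b=b$ almost surely. Also $b(X)\ne0$ almost surely, because $M$ has a continuous distribution and $(\beta_1,\beta_3)\ne(0,0)$. Lemma 2(b) now identifies $\Lambda_0e^g$ and the law of $(A,U,X)$. These determine all the parameters in (2) and (3). $\square$

## Appendix D: Proof of Theorem 3

### Appendix D.1: The population criterion

By symmetry, assume $\beta_1>0$. Write $v=(v_1,v_2^T)^T$ and
$$\psi_{t,x}(z)=E\{Y(t)e^{zA}\mid X=x\},\qquad y_t(v)=E\{Y(t)e^{v^TZ}\}.$$
Define
$$p=\psi_{t,x}(z+\beta_1)\,e^{\theta^Tx}\,y_t(v),\qquad q=\psi_{t,x}(z+v_1)\,e^{v_2^Tx}\,y_t(\beta).$$
Let $\int$ denote integration against $d\Lambda_0\,dF_X$. Let $\int_u$ denote its restriction to times up to $\tau$ and covariate values up to $x$.

Since $N$ has intensity $Y(t)H\,d\Lambda_0(t)$ and $U$ is independent of everything else,
$$P=\chi(z)\chi(v_1)\int_up,\qquad Q=\chi(z+v_1)\int_uq.$$
At $v=\beta$ we have $p=q$, which proves (5). The population version of $\Psi_n$ is
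$$\Psi(u;v)=\chi(z)\chi(v_1)\chi(z+v_1)\Big\{\int_up\int q-\int_uq\int p\Big\}, \tag{s5}$$
and $\Psi(\cdot\,;\beta)=0$.

**Step 1. $\beta$ is the only zero.** Suppose that $\Psi(\cdot\,;v)=0$ in $L^2(\nu)$. The function $\Psi$ is continuous in $(z,\tau)$ and right-continuous in $x$, so it vanishes for every $u$. By (s5), for each $z$ the ratio $q/p$ is constant for almost every $(t,x)$. Using rational $z$ and then continuity, we find a set of full measure on which
$$\log\psi_{t,x}(z+v_1)-\log\psi_{t,x}(z+\beta_1)+(v_2-\theta)^Tx=f_1(z)+f_2(t),\qquad|z|\le z_0, \tag{s6}$$
for some functions $f_1,f_2$.

Suppose that $v_1\ne\beta_1$, and subtract (s6) at two points $(t,x)$ and $(t',x')$. By B2 and (s1), the transforms are finite and real-analytic to the right of $\min(v_1,\beta_1)-z_0$. The resulting identity therefore extends to all $z>-z_0$.

By Lemma 1, the law of $A$ given $(T\ge t,X=x)$ is a fixed law shifted by some $d(t,x)$. Substituting this into (s6) shows that $(v_1-\beta_1)d(t,x)+(v_2-\theta)^Tx$ depends on $t$ alone. This contradicts R.

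Hence $v_1=\beta_1$. Then (s6) makes $(v_2-\theta)^TX$ constant, so $v_2=\theta$.

**Step 2. The derivative is injective.** For a direction $h=(h_1,h_2^T)^T$, put
$$\rho=h^T\partial_v\log(q/p)\big|_{v=\beta}=h_1(\log\psi_{t,x})'(z+\beta_1)+h_2^Tx-h^T\partial_v\log y_t(\beta).$$
Condition B2 justifies differentiation under the integrals. Since $p=q$ at $\beta$, the derivative $h^T\dot\Psi(u;\beta)$ is a positive multiple of
$$\int_up\int p\rho-\int_up\rho\int p.$$
If this vanishes in $L^2(\nu)$, then, as in Step 1, $\rho$ depends on $z$ alone.

If $h_1\ne0$, differentiating in $z$ shows that $(\log\psi_{t,x})''$ is free of $(t,x)$ near $\beta_1$. The at-risk laws are then translates, and $h_1d(t,x)+h_2^Tx$ depends on $t$ alone. This contradicts R. So $h_1=0$, and then $h_2=0$.

Therefore $J=\int\dot\Psi(u;\beta)^{\otimes2}d\nu$ is positive definite.

### Appendix D.2: Consistency and asymptotic normality

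Write $\|\cdot\|$ for the norm of $L^2(\nu)$. Consider the four kernels and their derivatives in $(z,v)$ up to order two. By B2, they are bounded by $\Omega(O_i)\Omega(O_j)$, uniformly in $(u,v)$, for some $\Omega$ with $E\Omega^2<\infty$.

For fixed $v$, each U-statistic and its $v$-derivative therefore has $L^2(\nu)$ error $O_p(n^{-1/2})$. Each is also uniformly bounded, and Lipschitz in $(z,v)$, with $O_p(1)$ constants. It follows that
$$\sup_{v\in\mathcal B}\{\|\Psi_n-\Psi\|+\|\dot\Psi_n-\dot\Psi\|\}\overset p\to0,\qquad \sup_{z,v}\{|P_n^\circ-P^\circ|+|Q_n^\circ-Q^\circ|\}\overset p\to0.$$
Together with Step 1 and the compactness of $\mathcal B$, this gives $\widehat\beta\overset p\to\beta$.

At $v=\beta$, Hoeffding's decomposition gives $S_n-S=n^{-1}\sum_iS_i+r_n$ for each of the four U-statistics. Here
$$S_i=E\{h(O_i,O)+h(O,O_i)\mid O_i\}-2S,$$
with $O$ an independent copy, and $E\|r_n\|^2=O(n^{-2})$. Products of errors are negligible. For example,
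$$\|(P_n-P)(Q_n^\circ-Q^\circ)\|\le\|P_n-P\|\sup_z|Q_n^\circ-Q^\circ|=o_p(n^{-1/2}).$$
Thus, in $L^2(\nu)$,
$$\sqrt n\,\Psi_n(\cdot\,;\beta)=n^{-1/2}\sum_i\xi_i+o_p(1),\qquad \xi_i=P_iQ^\circ+PQ_i^\circ-Q_iP^\circ-QP_i^\circ,$$
where $E\xi_i=0$ and $E\|\xi_i\|^2<\infty$.

With probability tending to one, $\widehat\beta$ solves $\int\dot\Psi_n\Psi_n\,d\nu=0$. Also $\Psi_n(\widehat\beta)=\Psi_n(\beta)+\{\dot\Psi(\beta)+o_p(1)\}^T(\widehat\beta-\beta)$. By Step 2,
$$\sqrt n(\widehat\beta-\beta)=-J^{-1}\frac1{\sqrt n}\sum_i\int\dot\Psi\,\xi_i\,d\nu+o_p(1).$$
The central limit theorem gives the normal limit, with $V=J^{-1}E(\int\dot\Psi\xi_i\,d\nu)^{\otimes2}J^{-1}$.

For the variance estimator, $E\|\widehat S_i-S_i\|^2=O(n^{-1})$ when $\widehat S_i$ is evaluated at $\beta$. Replacing $\beta$ by $\widehat\beta$ changes $\widehat S_i$ by at most $|\widehat\beta-\beta|\{1+\Omega(O_i)\}O_p(1)$, uniformly in $i$ and $u$. Hence $n^{-1}\sum_i\|\widehat\xi_i-\xi_i\|^2\overset p\to0$, and so $\widehat V\overset p\to V$. This proves (i).

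### Appendix D.3: Parts (ii) and (iii)

**Part (ii).** Suppose that A4 holds and R fails. By Lemma 3, $H$ given $X=x$ is gamma with some shape $s(x)$ and rate $r(x)$. Among those at risk at $t$, its rate is $r(x)+\Lambda_0(t)$.

Failure of R means that the variance of $\log H$ is the same in almost all risk sets. This variance is strictly decreasing in the shape, so $s(x)$ is constant. Comparing means then shows that $\log\{r(x)+\Lambda_0(t)\}$ is a function of $x$ plus a function of $t$. So $r(x)$ is constant, and $H$ is gamma and independent of $X$.

Conversely, suppose that $H$ is gamma with shape $s$ and rate $r$, independently of $X$. Given $T\ge t$ and $X=x$,
$$A\overset D=\big[\log G_s-\log\{r+\Lambda_0(t)\}-\theta^Tx\big]/\beta_1,$$
so R fails.

In this case the construction in Appendix B has constant $s$ and $b$. It therefore keeps $\bar U$ independent of $X$, and it gives the coefficient vector $k\beta$ once the constant in $\bar g$ is absorbed into $\bar\Lambda_0$. For $k$ close to $1$, this vector is interior to $\mathcal B$. The moment condition in B2 concerns only the observed law, so it still holds.

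**Part (iii).** If R fails, let $t\downarrow0$ as in Case 2 of Appendix C. For almost every $x$, the law of $A$ given $X=x$ is then a translate of the common at-risk law. In the notation of Appendix C, $K''(z+\kappa m)$ does not depend on $m$. Since $\kappa\ne0$, the common law is normal. This contradicts (s1). $\square$

## Appendix E: Proof of Theorem 4

**Part (i).** By (5), the population version of $\widehat D$ is $\chi'(\beta_1)/\chi(\beta_1)-\chi'(0)=D$. The estimator is a smooth function of four scalar U-statistics evaluated at $\widehat\beta$. Their $v$-derivatives converge uniformly, as in Appendix D.2, so $\widehat D$ is asymptotically linear.

Consider a trial value $\alpha-\Delta$, and put $\zeta=\Delta_0+\Delta_1A+\Delta_2^TW$. We have $E\{e^{\beta_1U}(U-D)\}=0$ and $E(\epsilon_M\mid A,W)=0$. The two components of the limit of $\Phi_n$ are therefore
$$E\{\mathbb I(W\le w)\zeta\}\qquad\text{and}\qquad\chi(\beta_1)E\{\mathbb I(W\le w)e^{\beta_1A}\zeta\}.$$
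Both vanish at $\Delta=0$.

Conversely, suppose that both vanish for almost every $w$. Then $E(\zeta\mid W)=E(e^{\beta_1A}\zeta\mid W)=0$, so $\Delta_1\mathrm{Cov}(A,e^{\beta_1A}\mid W)=0$. This covariance is nonzero, because $e^{\beta_1a}$ is strictly monotone and $A$ is nondegenerate given $W$. Hence $\Delta_1=0$, and then $\Delta=0$.

The limiting least squares problem thus has a nonsingular Gram matrix. The coefficients of the affine map $\alpha\mapsto\Phi_n(\cdot\,;\alpha)$ are sample means in $L^2(\nu_W)$ that depend smoothly on $(\widehat\beta_1,\widehat D)$. The delta method shows that $\widehat\alpha$ is asymptotically linear. At the true value, $e(\alpha)=\epsilon_M-\alpha_1U$ and $E\{Me(\alpha)\}=\sigma^2$, so $\widehat\sigma^2$ is asymptotically linear too.

**Part (ii).** At the true $\alpha$,
$$\frac{E\{e^{zA^*}e(\alpha)\}}{Ee^{zA^*}}=-\alpha_1\frac{\chi'(z)}{\chi(z)}.$$
The population version of $\widehat\chi$ is therefore $\chi(\beta_1)$. Also,
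$$E\,dN(t)=y_t(\beta)\,d\Lambda_0(t),\qquad E\{Y(t)e^{\beta^TZ^*}\}=\chi(\beta_1)y_t(\beta),$$
and $y_t(\beta)\ge y_{t^*}(\beta)>0$. So the population version of $\widehat\Lambda_0$ is $\Lambda_0$.

The functions $N(t)$, $Y(t)e^{\beta^TZ^*}$, $e^{zA^*}$ and $e^{zA^*}Z^*$ are indexed by a single real parameter, $t$ or $z$, in a compact interval. Each family is monotone or Lipschitz in its index and has a square-integrable envelope, so it is a Donsker class. A Taylor expansion accounts for the substitution of $\widehat\alpha$ and $\widehat\beta$.

The map $(F,G)\mapsto\int_0^tG^{-1}dF$ is Hadamard differentiable when $F$ has uniformly bounded variation and the limit of $G$ is of bounded variation and bounded away from zero (van der Vaart, 1998, Lemma 20.10). Since $\alpha_1\ne0$, the functional delta method shows that $\widehat\chi$ and $\widehat\Lambda_0(t)$ are asymptotically linear.

Finally, under (3), the quantity (4) is the logarithm of a ratio of two normal expectations. It is continuously differentiable in $(\alpha,\sigma^2,\beta,\Lambda_0(t))$ when $\sigma^2>0$ and $\Lambda_0(t)>0$, by dominated convergence. The delta method gives the assertions for NIE, NDE, TE and MP. $\square$
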